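# Correlated equilibrium implementation with one announcement and one audit

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a designer can use lotteries and off-path transfers, Maskin monotonicity characterizes the social choice functions that are implementable in correlated equilibrium (Banerjee, Chen and Sun, 2025). We give a simpler proof of this theorem, based on a smaller mechanism. Every agent reports his own type, one agent announces the state or pays to abstain, and a second agent reports the first agent's type. Sufficiency then follows from one lemma on menus and three short claims, each checked profile by profile. The proof covers two or more agents and needs neither dictator lotteries nor a small mixing probability. A short addition yields the theorem for correspondences.

## 1 Introduction

Implementation theory asks which social objectives can be made the only equilibrium outcome of a game. Maskin (1999) showed that monotonicity is necessary for Nash implementation. Chen, Kunimoto, Sun and Xiong (2022) showed that, with lotteries and transfers, it is also sufficient, even when the mechanism must be finite and mixed equilibria are counted.

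Agents who learn by simple rules need not reach a Nash equilibrium. Under the regret matching of Hart and Mas-Colell (2000), the empirical distribution of play approaches the larger set of correlated equilibria. Banerjee, Chen and Sun (2025), henceforth BCS, proved that monotonicity remains sufficient when every correlated equilibrium must deliver the desired outcome.

In the BCS mechanism, each agent reports two full type profiles, and three transfer terms link each ordered pair of agents. Whenever an announcement is challenged, the dictator lotteries of Abreu and Matsushima (1992) are mixed in with a small probability. These lotteries address the following difficulty. An agent who is fined for a false announcement needs a better message, and the truth may not be one. As long as nobody announces the true state, the others can challenge it wrongly at no cost.

This paper resolves the difficulty by letting the announcer *abstain* for half the fine. Abstaining is better than an announcement that is sure to be challenged. But abstention makes the designer test every state, so that nobody challenges the true state wrongly, and then announcing the truth is better than abstaining. With this option, a single announcer is enough, and only two agents are ever fined. The theorem is that of BCS; our contribution is the mechanism and its proof.

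## 2 Mechanism and Proof of Implementation

### 2.1 Environment

There are $I\ge 2$ agents. Agent $i$ has a finite set of types $\Theta_i$, and the set of states is a nonempty set $\Theta\subseteq\prod_i\Theta_i$. The agents know the state and the designer does not.

An allocation is an element $(\ell,w)$ of $X=\Delta(A)\times\mathbb R^I$. Here $\ell$ is a lottery with countable support on a set $A$ of alternatives, and $w$ is a vector of transfers. Type $\theta_i$ has utility
$$u_i((\ell,w),\theta_i)=v_i(\ell,\theta_i)+w_i,$$
where $v_i(\cdot,\theta_i)$ is a bounded expected utility function. Allocations are averaged by mixing the lotteries and averaging the transfers, so $u_i(\cdot,\theta_i)$ is affine. A social choice function (SCF) is a map $f:\Theta\to X$.

BCS also assume that distinct types rank lotteries differently and that no type is indifferent among all alternatives. We need neither assumption.

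### 2.2 Implementation

A mechanism consists of finite message sets $M_i$, an outcome function $g:M\to X$ on $M=\prod_iM_i$, and transfer rules $\tau_i:M\to\mathbb R$. At state $\theta$, agent $i$'s payoff is $U_i(m,\theta)=u_i(g(m),\theta_i)+\tau_i(m)$. A distribution $\sigma$ on $M$ is a *correlated equilibrium* at $\theta$ if, for all $i$ and all $m_i,m_i'\in M_i$,
$$\sum_{m_{-i}}\sigma(m_i,m_{-i})\,\big[U_i((m_i',m_{-i}),\theta)-U_i((m_i,m_{-i}),\theta)\big]\le 0. \tag{1}$$
One always exists, because a finite game has a mixed Nash equilibrium (Nash, 1950).

**Definition 1.** An SCF $f$ is *implementable in correlated equilibria* if some mechanism has the following property. At every state $\theta$, every profile $m$ in the support of a correlated equilibrium satisfies $g(m)=f(\theta)$ and $\tau_i(m)=0$ for all $i$.

### 2.3 Maskin Monotonicity

Type $t_i\in\Theta_i$ *challenges* state $s$ if there is a *test allocation* $z\in X$ with
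$$u_i(z,s_i)\le u_i(f(s),s_i)\quad\text{and}\quad u_i(z,t_i)>u_i(f(s),t_i). \tag{2}$$
Let $C_i(t_i)$ be the set of states that $t_i$ challenges. For any type profile $t$, let $C(t)=\bigcup_iC_i(t_i)$. By (2), $\theta\notin C(\theta)$ for every state $\theta$.

**Definition 2.** An SCF $f$ is *Maskin monotonic* if, for all states $s$ and $\theta$, $s\notin C(\theta)$ implies $f(s)=f(\theta)$.

This is the usual condition, stated in contrapositive form.

### 2.4 The Mechanism

**Theorem 1** (BCS). *An SCF is implementable in correlated equilibria if and only if it is Maskin monotonic.*

Necessity is Maskin's argument, applied to a correlated equilibrium. Suppose a mechanism implements $f$, and let $s\notin C(\theta)$. Given $i$ and $x\in X$, adjust $i$'s transfer in $x$ so that type $s_i$ is indifferent between the adjusted allocation and $f(s)$. Since $\theta_i$ does not challenge $s$, type $\theta_i$ weakly prefers $f(s)$ to the adjusted allocation. That is,
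$$u_i(x,\theta_i)-u_i(f(s),\theta_i)\le u_i(x,s_i)-u_i(f(s),s_i). \tag{3}$$
Take a correlated equilibrium at $s$. On its support the outcome is $f(s)$, so by (3) each deviation gains no more at $\theta$ than at $s$, profile by profile. It is therefore a correlated equilibrium at $\theta$, and $f(s)=f(\theta)$. This argument also applies to infinite mechanisms, provided they have an equilibrium at each state.

For sufficiency, fix a Maskin monotonic $f$. We construct the mechanism here and verify it in Section 2.5.

#### 2.4.1 Challenge Menus

The lemma below is the best challenge scheme of Chen et al. (2022), with a small fee added to break ties.

**Lemma 1.** *There are allocations $x_i(s,t_i)$ such that, for every agent $i$, state $s$ and types $t_i,t_i'\in\Theta_i$:*

*(a) $x_i(s,t_i)=f(s)$ if $t_i$ does not challenge $s$;*

*(b) $u_i(x_i(s,t_i),t_i)\ge u_i(x_i(s,t_i'),t_i)$, with strict inequality if exactly one of $t_i,t_i'$ challenges $s$.*

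*Proof.* Fix $i$ and $s$. For each type that challenges $s$, pick a test allocation, and lower $i$'s transfer in it by a positive amount small enough to preserve (2). These allocations and $f(s)$ form a finite menu. Let $x_i(s,t_i)$ be a best element of this menu for type $t_i$.

For a type that challenges $s$, the allocation $f(s)$ is not a best element. A type that does not challenge $s$ weakly prefers $f(s)$ to each original test allocation, so after the fees $f(s)$ is its only best element. Both (a) and (b) follow. ∎

#### 2.4.2 Message Space and Outcome Function

Every agent $i$ reports a type $t_i\in\Theta_i$ for himself. Two agents send one further item:

- Agent 1 sends an *announcement* $a\in\Theta\cup\{*\}$, where $*$ means that he abstains.
- Agent 2 sends an *audit* $r\in\Theta_1$, which is a report of agent 1's type.

The set of *tested* states is $T(a)=\{a\}$ if $a\in\Theta$, and $T(*)=\Theta$. The designer draws a tested state and an agent uniformly at random, and selects from that agent's menu according to his report:
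$$g(m)=\frac{1}{I\,|T(a)|}\sum_{s\in T(a)}\sum_{i=1}^I x_i(s,t_i). \tag{4}$$

#### 2.4.3 Transfer Rule

Choose $\eta$ larger than $|u_1(g(m),\theta_1)-u_1(g(m'),\theta_1)|$ for all $m,m'\in M$ and $\theta_1\in\Theta_1$. Write $\hat t=(r,t_2,\dots,t_I)$ for the reported type profile with the audit in place of agent 1's own report. Set
$$\tau_1(m)=\begin{cases}-2\eta&\text{if }a\in C(\hat t),\\ -\eta&\text{if }a=*,\\ 0&\text{otherwise,}\end{cases}
\qquad
\tau_2(m)=\begin{cases}-1&\text{if }C_1(r)\cap T(a)\ne C_1(t_1)\cap T(a),\\ 0&\text{otherwise,}\end{cases} \tag{5}$$
and $\tau_i=0$ for $i\ge3$.

In words, agent 1 pays $2\eta$ if $\hat t$ challenges his announcement, and he pays $\eta$ if he abstains. Agent 2 pays 1 if the audit and agent 1's own report disagree about whether some tested state is challenged. Note that $\tau_i$ never depends on $t_i$, and that $g$ does not depend on $r$.

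### 2.5 Proof of Implementation

Fix the true state $\theta$ and a correlated equilibrium $\sigma$ at $\theta$. We first show that the own-type reports are accurate about the tested states, then that the audit is, and finally that agent 1 announces a state that no true type challenges. Each step uses the following immediate consequence of (1).

> **(D)** Suppose that switching from $m_i$ to $m_i'$ hurts agent $i$ at no profile of $\operatorname{supp}\sigma$ in which he sends $m_i$. Then it helps him at no such profile.

**Claim 1.** *At every $m\in\operatorname{supp}\sigma$, $C_i(t_i)\cap T(a)=C_i(\theta_i)\cap T(a)$ for every $i$.*

*Proof.* Let agent $i$ replace $t_i$ by $\theta_i$. This changes neither $\tau_i$ nor $T(a)$, and in (4) it changes only the terms $x_i(s,t_i)$. By Lemma 1(b), the switch never hurts him, and it helps him wherever the claimed equality fails. Apply (D). ∎

**Claim 2.** *At every $m\in\operatorname{supp}\sigma$, $\tau_2(m)=0$ and $C(\hat t)\cap T(a)=C(\theta)\cap T(a)$.*

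*Proof.* Let agent 2 replace $r$ by $\theta_1$. This does not change the outcome, and by Claim 1 it makes his fine zero at every profile in the support. By (D), his fine was already zero. Hence $C_1(r)\cap T(a)=C_1(t_1)\cap T(a)$, and Claim 1 gives the stated equality. ∎

**Claim 3.** *At every $m\in\operatorname{supp}\sigma$, $a\in\Theta\setminus C(\theta)$.*

*Proof.* Fix a message $(t_1,a)$ of agent 1, and consider the profiles of the support in which he sends it.

If $a\in C(\theta)$, then by Claim 2 he pays $2\eta$ at all these profiles. By abstaining he would pay $\eta$.

If $a=*$, he pays $\eta$. Every state is then tested, so Claim 2 gives $C(\hat t)=C(\theta)$ at all these profiles. Since $\theta\notin C(\theta)$, by announcing $\theta$ he would pay nothing.

In either case the switch saves $\eta$, which exceeds any loss from the change in outcome. By (D), such a message is never sent. ∎

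Now take any $m\in\operatorname{supp}\sigma$. By Claim 3, $a$ is a state outside $C(\theta)$, so monotonicity gives $f(a)=f(\theta)$. By Claim 1, no reported type $t_i$ challenges $a$, so Lemma 1(a) gives $g(m)=f(a)=f(\theta)$. By Claim 2, $\tau_2(m)=0$ and $a\notin C(\hat t)$, so $\tau_1(m)=0$ as well. This proves Theorem 1. ∎

**Remark 1.** The truthful profile $t=\theta$, $r=\theta_1$, $a=\theta$ is a pure Nash equilibrium. Agent 1 pays at least $\eta$ if he abstains or announces a state in $C(\theta)$. Any other unilateral deviation leaves a single tested state $a\notin C(\theta)$, with $f(a)=f(\theta)$. The deviator can then alter only his own term in (4), which does not help him by Lemma 1, and transfers are never positive.

### 2.6 Social Choice Correspondences

A social choice correspondence (SCC) $F$ assigns a nonempty finite set $F(\theta)\subseteq X$ to each state.

**Definition 3.** An SCC $F$ is *implementable in correlated equilibria* if some mechanism satisfies the following at every state $\theta$:

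(i) each $y\in F(\theta)$ is the outcome of a pure Nash equilibrium with zero transfers;

(ii) every $m$ in the support of a correlated equilibrium has $g(m)\in F(\theta)$ and zero transfers.

Let $P=\{(s,y):s\in\Theta,\ y\in F(s)\}$ be the set of *proposals*. Type $t_i$ challenges $(s,y)$ if (2) holds for some $z$, with $y$ in place of $f(s)$. The sets $C_i(t_i)$ and $C(t)$ are now subsets of $P$, and $(\theta,y)\notin C(\theta)$ whenever $y\in F(\theta)$.

**Definition 4.** An SCC $F$ is *Maskin monotonic* if, for every proposal $(s,y)$ and state $\theta$, $(s,y)\notin C(\theta)$ implies $y\in F(\theta)$.

**Theorem 2** (BCS). *Let $I\ge3$. An SCC is implementable in correlated equilibria if and only if it is Maskin monotonic.*

The new issue is that agent 1 would pick his favorite element of $F(\theta)$, which could violate (i). We therefore let agents 2 and 3 override him jointly.

### 2.7 Proof of Theorem 2

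For necessity, let $(s,y)\in P\setminus C(\theta)$, and take a pure Nash equilibrium at $s$ with outcome $y$. By (3), with $y$ in place of $f(s)$, it is also an equilibrium at $\theta$. Hence $y\in F(\theta)$.

For sufficiency, carry out the construction of Section 2.4 with proposals in place of states and $y$ in place of $f(s)$. Thus $a\in P\cup\{*\}$ and $T(*)=P$. In addition, each agent $k\in\{2,3\}$ sends $b_k\in P\cup\{0\}$. There is an *override* $b$ if $b_2=b_3=b\in P$.

- Without an override, (4) and (5) apply.
- With an override $b$, the outcome is (4) with $b$ in place of $a$, and the fines (5) are waived. Instead, agent $k\in\{2,3\}$ pays $\eta$ if $b\in C_j(t_j)$ for some $j\ne k$.

Choose $\eta$ so that $\eta-1$ exceeds every utility difference between outcomes of $g$, for every type of every agent.

*Condition (ii).* Fix $\theta$ and a correlated equilibrium. An agent's own-type report still affects neither his transfer nor the set of tested proposals, so Claim 1 holds for that set at every profile of the support.

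Changes in $r$ or $a$ cannot create or remove an override, and they have no effect when there is one. Hence the proofs of Claims 2 and 3 apply to the support profiles without an override. In Claim 3, an abstaining agent 1 switches to $(\theta,y)$ for any $y\in F(\theta)$.

Suppose next that some support profile has an override $b\in C_j(\theta_j)$. Pick $k\in\{2,3\}$ with $k\ne j$, and let agent $k$ replace $b_k$ by $0$. Consider the support profiles in which he sends his original message. Where there is no override, the switch changes nothing. Where there is one, it equals $b$, so by Claim 1 he pays $\eta$. The switch reduces his fine to at most 1 and therefore helps him. This contradicts (D).

So at every support profile a single proposal $(s,y)\notin C(\theta)$ is tested. By Claim 1 and Lemma 1(a), the outcome is $y$, which lies in $F(\theta)$ by monotonicity. No fine is paid, by Claim 1 if there is an override and by Claim 2 otherwise.

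*Condition (i).* Given $y\in F(\theta)$, let $t=\theta$, $r=\theta_1$ and $a=b_2=b_3=(\theta,y)$. The outcome is $y$ and no fine is paid. No single agent can change the tested proposal. A deviator can therefore only alter his own term in (4) or incur a fine, and by Lemma 1 neither helps him. ∎

### 2.8 Related Literature

Correlated equilibrium is due to Aumann (1974), and monotonicity and test allocations to Maskin (1999). Jackson (1992) criticized the integer games used in classical sufficiency proofs. Abreu and Matsushima (1992) obtained virtual implementation with finite mechanisms, and Chen et al. (2022) obtained exact implementation in mixed Nash equilibrium.

The closest work is BCS, which contains the only earlier proof of Theorems 1 and 2 that we know of. We retain several of its ideas:

- Challenges are elicited through menus, following Chen et al. (2022), and our Claim 1 corresponds to their first claim.
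- A challenged announcer is fined.
- An announcer's lie about his own preferences is exposed by another agent, who is penalized for mispredicting the announcer's own-type report.
- The override in Section 2.7 is a variant of their majority rule for selecting an allocation.

What differs is the priced option to abstain, together with the reduction to one announcer and one auditor. Testing all states after an abstention does the job of dictator lotteries, but it reuses the challenge menus. Because the announcement alone determines which states are tested, an agent's own-type report cannot switch a lottery on or off. Truthful own-type reporting is thus weakly dominant by inspection, with no small mixing probability to calibrate.

In BCS every agent has $\prod_j|\Theta_j|^2$ messages. Here agent 1 has $|\Theta_1|(|\Theta|+1)$, agent 2 has $|\Theta_1||\Theta_2|$, and every other agent has $|\Theta_i|$. For correspondences, BCS use bets ranging over $[0,1]$, while all our message sets are finite.

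Pei and Strulovici (2025) also give agents more messages than states, with graded transfers. Their goal is different: robust partial implementation when information is costly.

## 3 Example: Bilateral Trade

A two-state version of the example in BCS shows why abstention is needed. Agent 1 is a buyer and agent 2 is a seller. The buyer's value and the seller's cost are $(12,2)$ in state $L$ and $(20,8)$ in state $H$, and we name types after states. Write $(q,p)$ for trade with probability $q$ and a payment $p$ from the buyer to the seller. Let $f(L)=(1,6)$ and $f(H)=(1,10)$.

There are exactly two challenges. The seller of type $H$ challenges $L$ with $(\tfrac12,3)$, and the buyer of type $L$ challenges $H$ with $(\tfrac12,2)$. So $f$ is monotonic. These two allocations already satisfy the strict inequalities of Lemma 1, and we may take $\eta=6$.

Let the state be $H$, with truthful own-type reports. The buyer's payoffs are:

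| | $a=L$ | $a=H$ | $a=*$ |
|---|---|---|---|
| $r=L$ | $-1.5$ | $-2$ | $4.25$ |
| $r=H$ | $-1.5$ | $10$ | $4.25$ |

Without the last column, $(a,r)=(L,L)$ would be a Nash equilibrium with the wrong outcome. The seller's false audit would go unpunished because $H$ is not tested, and the buyer would be fined whichever state he announced.

With the last column, the buyer prefers to abstain. State $H$ is then tested, so the seller prefers the audit $r=H$. Against that audit, the buyer announces the truth.
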